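\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Hahn--Banach smooth subtriples]{A complete description of the Hahn--Banach smooth subtriples of real JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Hahn--Banach smooth closed subtriples $I$ of an arbitrary real JB$^*$-triple $E$. They are obtained from inner ideals by restricting the values taken in rank-one quotients. They are also characterised by the condition
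$$\{a,x,\{a,a,a\}\}+\{a,\{a,x,a\},a\}\in I\qquad(a\in I,\ x\in E).$$
Both descriptions hold for every closed subspace which is stable under cubes.

As a consequence, we remove the separability hypothesis from a theorem of Li, Peralta, Su and Zhang, and replace its rank hypothesis by a necessary and sufficient one. We also prove that the Edwards--R\"uttimann characterisation of inner ideals holds in $E$ if, and only if, all quotients of $E$ are reduced. The weak$^*$ versions of these problems are solved without assuming atomicity.
\end{abstract}

\maketitle

\section{Introduction}

Much of the ideal structure of a JB$^*$-triple can be read from its norm. The closed triple ideals are the $M$-ideals, by a theorem of Barton and Timoney \cite{BT} in the complex case and of Blecher, Neal, Peralta and Su \cite{BNPS} in the real case. Inner ideals are linked to a weaker property. A closed subspace $I$ of a Banach space $E$ is \emph{Hahn--Banach smooth} when each functional in $I^*$ has exactly one norm-preserving extension to $E$. For weak$^*$-closed subspaces of a dual space, \emph{weak$^*$-Hahn--Banach smoothness} is defined in the same way with weak$^*$-continuous functionals. Edwards and R\"uttimann \cite{ER} proved that a closed subtriple of a complex JB$^*$-triple is Hahn--Banach smooth precisely when it is an inner ideal.\smallskip

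The real case was taken up by Li, Peralta, Su and Zhang \cite{LPSZ}. They showed that the Hahn--Banach smooth subtriples are the hereditary ones. These include the inner ideals, but also examples such as $\R\subseteq\C$. After a case-by-case study of Cartan factors, they proved \cite[Theorem 5.1]{LPSZ} that a Hahn--Banach smooth closed subtriple $I$ of a real JB$^*$-triple $E$ is an inner ideal provided that
\begin{enumerate}[$(1)$]
\item $I^*$ is separable, and
\item no projection of $I^{**}$ onto a Cartan factor summand of $E^{**}$ has rank one.
\end{enumerate}
Condition $(1)$, needed there to apply Rainwater's theorem, already excludes $I=C([0,1],M_2(\R))$. Condition $(2)$ excludes many inner ideals.\smallskip

In this note we describe all Hahn--Banach smooth subtriples, with neither hypothesis. We can even weaken the assumption that $I$ is a subtriple. Call a closed subspace \emph{cubic} if it is stable under $a\mapsto a^{[3]}=\{a,a,a\}$. Cubic subspaces need not be subtriples (every real subspace of $M_{1,2}(\C)$ is cubic), and they are preserved by surjective linear isometries \cite[Theorem 4.8]{IKR}. Our main result, Theorem~\ref{main}, asserts that the following are equivalent for a closed subspace $I$ of $E$:
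\begin{enumerate}[$(a)$]
\item $I$ is cubic and Hahn--Banach smooth.
\item $\{a,x,a^{[3]}\}+\{a,\{a,x,a\},a\}\in I$ for all $a\in I$ and $x\in E$.
\item There are an inner ideal $K$ of $E$, triple homomorphisms $\pi_\lambda$ of $K$ onto rank-one real JB$^*$-triples $H_\lambda$, and closed subspaces $S_\lambda\subseteq H_\lambda$ with
$$I=\{x\in K:\pi_\lambda(x)\in S_\lambda\text{ for all }\lambda\}.$$
\end{enumerate}
The word ``cubic'' cannot be omitted from $(a)$, as the line $\R(1,\frac12)$ in $\ell_\infty^2$ shows.\smallskip

Section~\ref{s2} contains the equivalence of $(a)$ and $(b)$. In Section~\ref{s3} we treat all factors at once, whether or not they have minimal tripotents. Section~\ref{s4} reduces the general problem to factors by the extreme point argument from de Branges' proof of the Stone--Weierstrass theorem \cite{dB}. It is the use of non-atomic factors that makes separability unnecessary.\smallskip

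In Section~\ref{s5} we delete $(1)$ and give the necessary and sufficient form of $(2)$ (Theorem~\ref{criterion}). We list the rank-one triples which can obstruct the conclusion (Theorem~\ref{list}), and we determine the real JB$^*$-triples in which the Edwards--R\"uttimann theorem holds (Theorem~\ref{ambient}). Section~\ref{s6} deals with weak$^*$-closed subtriples of arbitrary real JBW$^*$-triples.

\subsection{Notation and preliminaries}

We follow the notation of \cite{LPSZ}. A \emph{real JB$^*$-triple} is a closed real subtriple of a complex JB$^*$-triple, and a \emph{real JBW$^*$-triple} is one which is a dual space \cite{IKR}. We write $L(a,b)x=\{a,b,x\}$, $Q(a)x=\{a,x,a\}$ and $a^{[2k+1]}=Q(a)^ka$. The fundamental formula reads $Q(Q(a)b)=Q(a)Q(b)Q(a)$, and the maps $L(a,b)-L(b,a)$ are triple derivations. An \emph{inner ideal} of $E$ is a closed subspace $K$ with $Q(a)E\subseteq K$ for all $a\in K$.

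The closed subtriple generated by $a$ is the closed span of its odd powers. It is isomorphic to $C_0(\Omega,\R)$ for some $\Omega\subseteq(0,\|a\|]$, with $a$ corresponding to $t\mapsto t$. Triple homomorphisms are contractive, and a \emph{quotient} always means a quotient by a closed triple ideal, possibly $\{0\}$. The bidual $E^{**}$ is a real JBW$^*$-triple, and the product of a real JBW$^*$-triple is separately weak$^*$-continuous \cite{IKR,MP}. For a closed subspace $I$ we identify $I^{**}$ with its weak$^*$-closure in $E^{**}$, so that $I^{**}\cap E=I$.\smallskip

The set of tripotents in a subspace $V$ is denoted by $\U(V)$. For a tripotent $e$, the Peirce space $E_k(e)$ is the $\frac k2$-eigenspace of $L(e,e)$, with projection $P_k(e)$. The space $E_2(e)$ is an inner ideal, and a real JB$^*$-algebra under $x\circ y=\{x,e,y\}$ and $x^*=Q(e)x$. Its self-adjoint and skew parts are $E^1(e)$ and $E^{-1}(e)$, and $P^1(e)=\frac12(Q(e)+Q(e)^2)$ projects onto $E^1(e)$. In a real JBW$^*$-triple $W$, the space $W^1(e)$ is a JBW-algebra (see \cite{HOS}) whose projections are the tripotents $u\le e$. We call $e$ \emph{complete} if $E_0(e)=\{0\}$, and \emph{minimal} if $E^1(e)=\R e\ne\{0\}$. The triple $E$ is \emph{reduced} if $E_2(e)=\R e$ for each minimal tripotent $e\in E$. This holds vacuously if there are none.

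For orthogonal tripotents $p,q\in W$ we put $W_{p,q}=W_1(p)\cap W_1(q)$. The joint Peirce decomposition gives $W_{p,q}=\{p,W,q\}$ and
$$W_2(p+q)=W_2(p)\oplus W_{p,q}\oplus W_2(q),\qquad W_1(p)=W_{p,q}\oplus\big(W_1(p)\cap W_0(q)\big).$$
A non-zero cubic subspace has \emph{rank one} if it contains no two non-zero orthogonal elements. We shall use the following known facts, where $W$ is a real JBW$^*$-triple.

\begin{enumerate}[(P1)]
\item The \emph{algebraic} elements, that is, the finite real combinations of mutually orthogonal tripotents, are norm dense in $W$. The extreme points of the unit ball are the complete tripotents \cite{IKR}. Hence each functional in $W_*$ attains its norm at a tripotent, and each tripotent lies below a complete one.
\item $P^1(e)$ is contractive, and $\varphi=\varphi P^1(e)$ for every $\varphi\in W^*$ with $\varphi(e)=\|\varphi\|$ \cite[Remark 2.6 and Lemma 2.7]{PS}.
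\item Each weak$^*$-closed ideal $W'$ of $W$ has a complementary weak$^*$-closed ideal $W''$, with $W=W'\oplus^\infty W''$. We call the projection onto $W'$ a \emph{central projection}. If $e$ is complete, each weak$^*$-closed Jordan $^*$-ideal of $W_2(e)$ equals $W'\cap W_2(e)$ for a unique such $W'$. This is \cite[Theorem 4.2]{Horn} applied to the complexification; uniqueness makes the ideals invariant under the conjugation.
\item Every real JB$^*$-triple of rank one is a Hilbert space whose unit vectors are minimal tripotents. It is isomorphic to $M_{1,n}(\R)$, $M_{1,n}(\C)$, $M_{1,n}(\HH)$, $M_{1,2}(\OO)$, or the spin factor $IV_n^{n,0}$, where $n$ is a cardinal. The last is a real Hilbert space with $Q(x)y=2\langle x|y\rangle x-\|x\|^2y$. See \cite[Proposition 5.4]{Kaup} and \cite[\S3]{FMoP}.
\end{enumerate}

A non-zero $W$ is a \emph{factor} if its only central projections are $0$ and $Id$. A factor with a minimal tripotent is a real Cartan factor or the realification of a complex one \cite{PS,FMP}.

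\section{Hahn--Banach smoothness and hereditary subspaces}\label{s2}

Let $V$ be a cubic subspace and $a\in V$. Differentiating $(a+sx)^{[3]}$ at $s=0$, for $x\in V$, we get
\begin{equation}\label{sym}
(2L(a,a)+Q(a))V\subseteq V.
\end{equation}
Thus $V$ contains all odd powers of $a$, and hence the closed subtriple generated by $a$. For $e\in\U(V)$, the operator $2L(e,e)+Q(e)$ acts as $3,1,1,0$ on $E^1(e)$, $E^{-1}(e)$, $E_1(e)$, $E_0(e)$, respectively. So $P^1(e)$ and $P_0(e)$ are polynomials in it, and
\begin{equation}\label{inv}
P^1(e)V\subseteq V,\qquad P_0(e)V\subseteq V.
\end{equation}

Suppose that $V$ is also weak$^*$-closed in a real JBW$^*$-triple $W$. Then $V$ is a union of weak$^*$-closed subtriples. By (P1), the algebraic elements formed with tripotents of $V$ are norm dense in $V$, and each functional in $V_*$ attains its norm at a tripotent of $V$. We call a weak$^*$-closed cubic subspace $V$ \emph{hereditary} if
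$$W^1(e)\subseteq V\quad\text{for all }e\in\U(V).$$
For subtriples, the next lemma is \cite[Theorem 2.1]{LPSZ}, and our terminology agrees with that paper by \cite[Theorem 2.4]{LPSZ}.

\begin{lemma}\label{her}
A weak$^*$-closed cubic subspace $V$ of a real JBW$^*$-triple $W$ is weak$^*$-Hahn--Banach smooth if, and only if, it is hereditary.
\end{lemma}

\begin{proof}
Let $V$ be hereditary and let $\varphi\in V_*$ attain its norm at $e\in\U(V)$. By (P2), any norm-preserving extension $\psi\in W^*$ satisfies $\psi=\psi P^1(e)=\varphi P^1(e)$. It is therefore unique and weak$^*$-continuous.

Suppose now that $W^1(e)\not\subseteq V$ for some $e\in\U(V)$. Choose a non-zero normal functional on the JBW-algebra $W^1(e)$ which vanishes on $V\cap W^1(e)$, and write it as a difference $\psi_1-\psi_2$ of positive normal functionals. The functionals $\psi_jP^1(e)\in W_*$ are distinct and attain their norms at $e\in V$. They agree on $V$ by \eqref{inv}, so $V$ is not weak$^*$-Hahn--Banach smooth.
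\end{proof}

The following observation is a coordinate-free form of the rank-two computations in \cite[Theorems 3.1 and 4.1]{LPSZ}.

\begin{lemma}\label{off}
If $V$ is hereditary in $W$ and $p,q\in\U(V)$ are orthogonal, then $W_{p,q}\subseteq V$.
\end{lemma}

\begin{proof}
For $x\in W_{p,q}$ we have $Q(p\pm q)x=\pm2\{p,x,q\}$ and $Q(p\pm q)^2x=x$. Hence $x=P^1(p+q)x+P^1(p-q)x\in V$.
\end{proof}

Define
$$R(a)x=\{a,x,a^{[3]}\}+Q(a)^2x.$$
Note that $R(te)=2t^4P^1(e)$ for each tripotent $e$ and $t\in\R$.

\begin{theorem}\label{poly}
A closed subspace $I$ of a real JB$^*$-triple $E$ is cubic and Hahn--Banach smooth if, and only if,
\begin{equation}\label{Rc}
R(a)E\subseteq I\quad\text{for all }a\in I.
\end{equation}
A weak$^*$-closed subspace of a real JBW$^*$-triple satisfies \eqref{Rc} if, and only if, it is hereditary.
\end{theorem}

\begin{proof}
A closed subspace satisfying \eqref{Rc} is cubic. Indeed, together with $a$ it contains $R(a)a^{[2k+1]}=2a^{[2k+5]}$ for all $k\ge0$, and $a^{[3]}$ lies in the closed span of these powers by the Weierstrass theorem.

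We prove the second assertion first. If $V\subseteq W$ is weak$^*$-closed and satisfies \eqref{Rc}, it is hereditary because $R(e)=2P^1(e)$. Conversely, let $V$ be hereditary, $x\in W$, and $a=\sum_it_ie_i$ with $e_1,\dots,e_n\in\U(V)$ mutually orthogonal. By Lemma~\ref{off}, $Y=\sum_{i<j}W_{e_i,e_j}$ is contained in $V$. We have $Q(e_i)Y=\{0\}$, and for $i\ne j$ we have $\{e_i,W,e_j\}\subseteq Y$ and $Q(e_i)Q(e_j)=0$. Expanding $R(a)x$ now gives
$$R(a)x\in2\sum_it_i^4P^1(e_i)x+Y\subseteq V.$$
By density, $R(a)x\in V$ for every $a\in V$.

Next, \eqref{Rc} holds for $I\subseteq E$ if, and only if, it holds for $I^{**}\subseteq E^{**}$. One direction follows from $I^{**}\cap E=I$. For the other, symmetrise the map
$$(a_1,a_2,a_3,a_4,x)\mapsto\{a_1,x,\{a_2,a_3,a_4\}\}+\{a_1,\{a_2,x,a_3\},a_4\}$$
in its first four variables. By polarisation the resulting map sends $I^4\times E$ into $I$. By separate weak$^*$-continuity it sends $(I^{**})^4\times E^{**}$ into $I^{**}$. In the same way, $I$ is cubic if, and only if, $I^{**}$ is. Finally, Hahn--Banach smoothness of $I$ is by definition the same as weak$^*$-Hahn--Banach smoothness of $I^{**}$. The first assertion thus follows from the second and Lemma~\ref{her}.
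\end{proof}

\section{Hereditary subspaces of factors}\label{s3}

Throughout this section $W$ is a real JBW$^*$-triple. The first two lemmas belong to the classical theory of Peirce ideals (compare \cite{McC}). We include proofs of the versions we need.

\begin{lemma}\label{peirce}
Let $p,q\in W$ be orthogonal tripotents, and consider the Jordan algebra $M=W_2(p+q)$. Let $N$ be the linear span of $W_{p,q}$ and of the elements $p\circ(x\circ y)$ and $q\circ(x\circ y)$ with $x,y\in W_{p,q}$. Then $N$ and $N+W_2(p)$ are Jordan $^*$-ideals of $M$.
\end{lemma}

\begin{proof}
Both spaces are $^*$-invariant. Put $M_{11}=W_2(p)$, $M_{12}=W_{p,q}$ and $M_{22}=W_2(q)$. Each $M_{ii}$ is a subalgebra, and
$$M_{11}\circ M_{22}=\{0\},\qquad M_{ii}\circ M_{12}\subseteq M_{12},\qquad M_{12}\circ M_{12}\subseteq M_{11}\oplus M_{22}.$$
By these rules and the symmetry of $N$ in $p$ and $q$, it suffices to show that $a\circ(x\circ y)\in N$ for $a\in M_{11}$ and $x,y\in M_{12}$. Write $T_z$ for multiplication by $z$. Applying the linearised Jordan identity
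$[T_{a\circ x},T_p]+[T_{x\circ p},T_a]+[T_{p\circ a},T_x]=0$
to $y$, we obtain
\[a\circ(x\circ y)=x\circ(a\circ y)+(p-q)\circ((a\circ x)\circ y)\in N.\qedhere\]
\end{proof}

\begin{lemma}\label{split}
If $p,q\in W$ are orthogonal tripotents with $W_{p,q}=\{0\}$, there is a central projection $P$ of $W$ with $Pp=p$ and $Pq=0$.
\end{lemma}

\begin{proof}
Choose a complete tripotent $e\ge p+q$ and put $M=W_2(e)$. By Lemma~\ref{peirce} for the pair $p$, $e-p$, the weak$^*$-closed span $J$ of $W_2(p)$, $W_{p,e-p}$ and $W_{p,e-p}\circ W_{p,e-p}$ is a $^*$-ideal of $M$. The hypothesis gives $W_2(p)+W_1(p)\subseteq W_0(q)$. Since $M\cap W_0(q)$ is a subalgebra of $M$, we get $J\subseteq W_0(q)$. By (P3), $J=M\cap P(W)$ for a central projection $P$. Then $Pp=p$, while $Pq\in W_2(q)\cap J=\{0\}$.
\end{proof}

Let $\M$ consist of $0$ and the real multiples of the minimal tripotents of $W$. This set is norm closed: if minimal tripotents $e_n$ converge to $e$, then $P^1(e_n)\to P^1(e)$ in norm, so $P^1(e)$ has one-dimensional range.

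\begin{lemma}\label{min}
Let $v$ be a minimal tripotent in $W$.
\begin{enumerate}[$(i)$]
\item If $0\ne x\in W_1(v)\cup W_2(v)$, then $\{x,x,v\}=cv$ for some $c>0$.
\item Each norm-one element of $W_2(v)$ is a minimal tripotent with the same Peirce spaces as $v$.
\item If $b\in W$ and $v+\R b\subseteq\M$, then $b+W_2(v)\subseteq\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The element $w=\{x,x,v\}$ lies in $W_2(v)$. The Jordan identity for $L(x,x)\{v,v,v\}$ gives $w=2w-Q(v)w$, so $w=cv$ with $c\in\R$. Being an eigenvalue of $L(x,x)$, $c$ is non-negative. It is non-zero because $x$ is not orthogonal to $v$.\smallskip

$(ii)$ Write the element as $u=sv+k$ with $k\in W^{-1}(v)$. We may assume $k\ne0$. By $(i)$, $k\circ k=-\{k,k,v\}$ is a negative multiple of $v$, so $\R v+\R k$ is a $^*$-subalgebra isomorphic to $\C$. Hence $u$ is a tripotent with $u\in W_2(v)$ and $v\in W_2(u)$, and the two Peirce decompositions coincide. This applies equally to any non-zero tripotent $u'\le u$, which forces $u'=u$. Thus $W^1(u)=\R u$.\smallskip

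$(iii)$ Put $x=P_1(v)b$. Applying $P_0(v)$ to $(v+sb)^{[3]}=\|v+sb\|^2(v+sb)$ and using the Peirce rules, we get
$$s^2Q(x)v+s^3P_0(v)b^{[3]}=s\|v+sb\|^2P_0(v)b\qquad(s\in\R).$$
Letting $s\to0$ shows first that $P_0(v)b=0$ and then that $Q(x)v=0$. In particular $b+W_2(v)=x+W_2(v)$, and by $(ii)$ we may assume $x\ne0$.

We claim that $Q(x)W_2(v)=\{0\}$. For $y\in W_0(v)$, the element $z=Q(x)y\in W_2(v)$ satisfies $Q(z)v=Q(x)Q(y)Q(x)v=0$. By $(ii)$, $z=0$. So $Q(x)$ vanishes on $W_0(v)$. For $m\in W_2(v)$, the element $w=Q(x)m$ lies in $W_0(v)$, whence $w^{[3]}=Q(x)Q(m)Q(x)w=0$. This proves the claim.

Let $u\in W_2(v)$ have norm one. By $(i)$, $(ii)$ and the claim, the derivation $\delta=2(L(x,u)-L(u,x))$ satisfies $\delta u=x$ and $\delta x=-\omega^2u$ for some $\omega>0$. As $\exp(t\delta)$ is a triple automorphism,
$$\exp(t\delta)u=\cos(\omega t)u+\omega^{-1}\sin(\omega t)x$$
is a minimal tripotent for every $t$. Hence $\R u+\R x\subseteq\M$, as required.
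\end{proof}

\begin{proposition}\label{point}
Every non-zero linear subspace contained in $\M$ lies in a rank-one inner ideal of $W$.
\end{proposition}

\begin{proof}
By Zorn's lemma it lies in a maximal linear subspace $H\subseteq\M$, which is closed because $\M$ is. For a norm-one $v\in H$, Lemma~\ref{min}$(iii)$ gives $H+W_2(v)\subseteq\M$. By maximality $Q(v)W=W_2(v)\subseteq H$, so $H$ is an inner ideal. It has rank one, since the sum of two orthogonal minimal tripotents is not in $\M$.
\end{proof}

\begin{theorem}\label{factor}
Let $F$ be a real JBW$^*$-triple factor. A hereditary subspace $V$ of $F$ is an inner ideal or is contained in a rank-one inner ideal.
\end{theorem}

\begin{proof}
By Proposition~\ref{point} we may assume that $V\not\subseteq\M$.\smallskip

\noindent\emph{Claim: $F_2(e)\subseteq V$ whenever $e\in\U(V)$ is not minimal.}\smallskip

We may suppose $e\ne0$. Write $e=p+q$ with $p,q$ non-zero orthogonal projections in $F^1(e)\subseteq V$, and let $M$ and $N$ be as in Lemma~\ref{peirce}. We know that $F_{p,q}\subseteq V$. For $x\in F_{p,q}$, \eqref{sym} gives
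$$2x\circ x^*+x\circ x=(2L(x,x)+Q(x))e\in V.$$
Since $x\circ x^*\in F^1(e)\subseteq V$, we get $x\circ x\in V$, and so $x\circ y\in V$ for all $x,y\in F_{p,q}$. By \eqref{inv}, $p\circ(x\circ y)=P_0(q)(x\circ y)$ and $q\circ(x\circ y)=P_0(p)(x\circ y)$ belong to $V$. Thus $V$ contains the weak$^*$-closure $\overline N$ of $N$.

Since $F$ is a factor, Lemma~\ref{split} shows that $F_{p,q}\ne\{0\}$. So $\overline N$ is a non-zero weak$^*$-closed $^*$-ideal of $M$. By (P3) applied to $M$, we have $\overline N=P(M)$ for a central projection $P$ of $M$. Put $z=Pe\ne0$. Then $F_{z,e-z}\subseteq P(M)\cap\ker P=\{0\}$, and Lemma~\ref{split} forces $z=e$. Therefore $M=\overline N\subseteq V$, proving the claim.\smallskip

Fix $x\in F$. Let $a=\sum_it_ie_i\in V\setminus\M$, with the $e_i$ non-zero mutually orthogonal tripotents of $V$. Then $e=\sum_ie_i$ is not minimal, so $Q(a)x\in F_2(e)\subseteq V$. Such elements are dense in $V\setminus\M$, which is a non-empty open subset of $V$. The continuous quadratic map $V\to F/V$, $a\mapsto Q(a)x+V$, vanishes on this open set, and hence everywhere. Thus $V$ is an inner ideal.
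\end{proof}

\section{The structure of Hahn--Banach smooth subtriples}\label{s4}

Let $E$ be a real JB$^*$-triple. Denote by $\mathcal F$ the set of all weak$^*$-closed ideals of $E^{**}$ which are factors, and by $\pi_F$ the central projection onto $F\in\mathcal F$. For a closed subspace $I$ of $E$ put $I_F=\pi_F(I^{**})$.

\begin{proposition}\label{local}
Let $I$ be a Hahn--Banach smooth cubic subspace of $E$. Then $I_F=I^{**}\cap F$ is hereditary in $F$ for each $F\in\mathcal F$, and
$$I=\{x\in E:\pi_F(x)\in I_F\text{ for all }F\in\mathcal F\}.$$
\end{proposition}

\begin{proof}
By Section~\ref{s2}, $I^{**}$ is hereditary. If $P$ is a central projection of $E^{**}$ and $e\in\U(I^{**})$, then $Pe\in(E^{**})^1(e)\subseteq I^{**}$. As $I^{**}$ is the closed span of its tripotents,
\begin{equation}\label{central}
P(I^{**})\subseteq I^{**}.
\end{equation}
This gives the first assertion.

Let $x\in E\setminus I$. By the Hahn--Banach and Krein--Milman theorems, the unit ball of the annihilator $I^\circ\subseteq E^*$ has an extreme point $\psi$ with $\psi(x)\ne0$. For each central projection $P$, the functionals $\psi P$ and $\psi(Id-P)$ lie in $I^\circ$ by \eqref{central}, and their norms add up to $1$. By extremality, one of them is zero.

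Let $Z$ be the weak$^*$-closed span of all ideals of $E^{**}$ on which $\psi$ vanishes, and let $F$ be the complementary ideal. Then $\psi=\psi\pi_F$. If $F$ is the direct sum of two weak$^*$-closed ideals, then $\psi$ vanishes on one of them, which must lie in $Z\cap F=\{0\}$. So $F\in\mathcal F$. Since $\psi$ vanishes on $I_F$ and $\psi(\pi_F(x))\ne0$, we have $\pi_F(x)\notin I_F$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $I$ be a closed subspace of a real JB$^*$-triple $E$. The following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $I$ is cubic and Hahn--Banach smooth.
\item $\{a,x,a^{[3]}\}+\{a,\{a,x,a\},a\}\in I$ for all $a\in I$ and $x\in E$.
\item There are an inner ideal $K$ of $E$, a possibly empty family of triple homomorphisms $\pi_\lambda$ $(\lambda\in\Lambda)$ of $K$ onto rank-one real JB$^*$-triples $H_\lambda$, and closed subspaces $S_\lambda\subseteq H_\lambda$, such that
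$$I=\{x\in K:\pi_\lambda(x)\in S_\lambda\text{ for all }\lambda\in\Lambda\}.$$
\end{enumerate}
In this case there is a canonical choice in $(c)$: $K$ is the inner ideal generated by $I$,
$$\Lambda=\{F\in\mathcal F:I_F\text{ is not an inner ideal of }F\},$$
$H_F=\pi_F(K)$ is a rank-one inner ideal of $F$, and $S_F=\pi_F(I)=I_F$. With this choice, $I$ is a subtriple if, and only if, every $S_F$ is a subtriple, and $I$ is an inner ideal if, and only if, $\Lambda=\emptyset$.
\end{theorem}

\begin{proof}
$(a)\Leftrightarrow(b)$ is Theorem~\ref{poly}.\smallskip

$(c)\Rightarrow(a)$ Let $a\in I$ and $x\in K$. Since $\pi_\lambda(a)$ is a multiple of a minimal tripotent of $H_\lambda$,
$$\pi_\lambda(R(a)x)=R(\pi_\lambda(a))\pi_\lambda(x)\in\R\pi_\lambda(a)\subseteq S_\lambda.$$
By Theorem~\ref{poly}, $I$ is cubic and Hahn--Banach smooth in $K$. By the same theorem, $K$ is Hahn--Banach smooth in $E$. Two norm-preserving extensions to $E$ of a functional on $I$ therefore agree on $K$. They are norm-preserving extensions of their common restriction to $K$, so they coincide.\smallskip

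$(a)\Rightarrow(c)$ Let $K$ and $\Lambda$ be as in the canonical choice. If $G$ is an inner ideal of $F\in\mathcal F$ containing $I_F$, then $E\cap\pi_F^{-1}(G)$ is an inner ideal of $E$ containing $I$, and so $\pi_F(K)\subseteq G$. For $F\notin\Lambda$ we may take $G=I_F$. Proposition~\ref{local} then gives
$$I=\{x\in K:\pi_F(x)\in I_F\text{ for all }F\in\Lambda\}.$$
For $F\in\Lambda$, Theorem~\ref{factor} lets us take $G$ of rank one. Thus $\pi_F(I)\subseteq\pi_F(K)$ are subspaces of the Hilbert space $G$.

The image of a cubic subspace $X$ under a triple homomorphism $\pi$ is closed. Indeed, for $a\in X$ the function $t\mapsto\min\{t,\|\pi(a)\|\}$ defines, by functional calculus, an element $a'\in X$ with $\pi(a')=\pi(a)$ and $\|a'\|\le\|\pi(a)\|$. So $\pi(X)$ is isometric to a Banach space quotient of $X$. It follows that $\pi_F(I)$ and $\pi_F(K)$ are reflexive, and hence weak$^*$-closed in $F$. Consequently $\pi_F(I)=I_F\ne\{0\}$, and $\pi_F(K)=\pi_F(K^{**})$ is a rank-one inner ideal of $F$. This proves $(c)$.\smallskip

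The assertion about subtriples follows by taking images and preimages. If $\Lambda=\emptyset$, then $I=K$. If $I$ is an inner ideal, so are $I^{**}$ and every $I_F$, and $\Lambda=\emptyset$.
\end{proof}

For real C$^*$-algebras the description takes a concrete form.

\begin{corollary}
Let $B$ be a real C$^*$-subalgebra of a real C$^*$-algebra $A$, and let $D$ be the closed span of $BAB$. Then $B$ is Hahn--Banach smooth in $A$ if, and only if,
$$B=\{x\in D:\chi_\lambda(x)\in B_\lambda\text{ for all }\lambda\}$$
for a possibly empty family of $^*$-homomorphisms $\chi_\lambda$ of $D$ onto $\C$ or $\HH$ and proper unital subalgebras $B_\lambda\subseteq\chi_\lambda(D)$.
\end{corollary}

\begin{proof}
The algebra $D$ is an inner ideal containing $B$. If $(u_i)$ is a positive approximate unit of $B$, then $Q(u_i)x^*\to x$ for $x\in D$, so $D$ is the inner ideal generated by $B$. Sufficiency follows from Theorem~\ref{main}. For necessity use the canonical choice. Closed triple ideals of $D$ are two-sided ideals, so each $H_F$ is a real C$^*$-algebra of rank one. It is reflexive, hence unital, and $1$ is its only non-zero projection. Its norm-one elements are partial isometries, hence unitaries. So $H_F$ is $\R$, $\C$ or $\HH$, and $\pi_F(B)$ is a proper non-zero subalgebra of it.
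\end{proof}

\section{Applications: necessary and sufficient conditions to be an inner ideal}\label{s5}

We begin with the announced form of \cite[Theorem 5.1]{LPSZ}.

\begin{theorem}\label{criterion}
Let $I$ be a closed subtriple, or merely a cubic subspace, of a real JB$^*$-triple $E$. The following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $I$ is an inner ideal of $E$.
\item $I$ is Hahn--Banach smooth, and whenever the projection of $I^{**}$ onto a real or complex Cartan factor summand $C$ of $E^{**}$ has rank one, it is an inner ideal of $C$.
\end{enumerate}
In particular, if $I$ is Hahn--Banach smooth and none of these projections has rank one, then $I$ is an inner ideal.
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$ is contained in Theorem~\ref{main}. For the converse, take the canonical choice there. Any $F\in\Lambda$ contains a minimal tripotent, so it is a Cartan factor summand, and $I_F$ has rank one. Thus $(b)$ forces $\Lambda=\emptyset$.
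\end{proof}

The rank hypothesis can also be replaced by a weaker one which involves only $I$. Call a real JB$^*$-triple \emph{rigid} if it is an inner ideal in every real JB$^*$-triple that contains it as a Hahn--Banach smooth subtriple. Call a rank-one triple \emph{flexible} if it is isomorphic to one of
$$M_{1,n}(\R),\qquad M_{1,n}(\C),\qquad IV_n^{n,0},\qquad M_{1,2}(\HH).$$
Since $\HH\cong IV_4^{4,0}$, the remaining ones are $M_{1,n}(\HH)$ with $n\ge3$, and $M_{1,2}(\OO)$.

\begin{theorem}\label{list}
A real JB$^*$-triple $I$ and all its quotients are rigid if, and only if, $I$ has no flexible quotient.
\end{theorem}

\begin{proof}
Consider the inclusions $M_{1,n}(\R)\subseteq M_{1,n}(\C)\subseteq M_{1,n}(\HH)$, $M_{1,2}(\HH)\subseteq M_{1,2}(\OO)$, and that of $IV_n^{n,0}$ as a hyperplane in a rank-one spin factor. Each is Hahn--Banach smooth by Theorem~\ref{main}, and each enlarges the Peirce-$2$ spaces. So no flexible triple is rigid.

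Conversely, it suffices to show that a non-rigid triple has a flexible quotient. By Theorem~\ref{main}, it has a quotient $S$ which is a subtriple of a rank-one triple $H$, with $S_2(v)\ne H_2(v)$ for some unit vector $v\in S$. In a rank-one triple the Peirce projections vary continuously over the unit sphere, so the real dimensions of the Peirce-$2$ and Peirce-$1$ spaces do not depend on the unit vector. They are $(d,d(n-1))$ for $M_{1,n}(\mathbb K)$, where $d=\dim_\R\mathbb K$, and $(n,0)$ for $IV_n^{n,0}$.

Suppose $S$ is not flexible. Then $\dim H_2(v)>\dim S_2(v)\ge4$ and $\dim S_1(v)\ge8$. By (P4), $H=M_{1,2}(\OO)$ and $S_1(v)=H_1(v)$. The automorphism group of $H$ is transitive on the unit sphere: its orbits are open there, because the vectors $(L(x,u)-L(u,x))u$ fill the hyperplane $H^{-1}(u)\oplus H_1(u)$ for each unit vector $u$. We may therefore take $v=(1,0)$. Then $H_1(v)=H_2(w)$ for $w=(0,1)$. So $w\in S$ and $\dim S_2(w)=8>\dim S_2(v)$, a contradiction.
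\end{proof}

The words ``and all its quotients'' cannot be omitted. In fact, rigidity of a single triple is not determined by its rank-one quotients.

\begin{example}
For $n\ge2$, let $A_n$ be the real C$^*$-algebra of all sequences in $M_n(\R)$ which converge to a real multiple of $1$, and let $J$ be the ideal of null sequences. A homomorphism into a rank-one triple vanishes on the simple triple $M_n(\R)$. Hence $A_n/J=\R$ is the only rank-one quotient of $A_n$.

The algebra $A_2$ is not rigid. By Theorem~\ref{main}, it is a Hahn--Banach smooth subalgebra of the algebra of sequences in $M_2(\R)$ with limit in $\C\subseteq M_2(\R)$, and it is proper and contains the unit.

However, $A_3$ is rigid. Suppose it is Hahn--Banach smooth in $E$ but not an inner ideal, and take the canonical choice in Theorem~\ref{main}. Then $K=E_2(1)$. The ideal $\bigcap_\lambda\ker\pi_\lambda$ of $K$ lies in $A_3$, so it equals $J$. Since $K^1(1)=R(1)K\subseteq A_3\ne K$, there is a skew element $k\in K\setminus A_3$, and the unit of $K/J$ is minimal. By Lemma~\ref{min}$(i)$, applied in $(K/J)^{**}$, we may scale $k$ so that $k\circ k+1\in J$. Let $z_j\in J$ be the unit of the $j$-th copy of $M_3(\R)$. As $J$ is an ideal, $K_2(z_j)=M_3(\R)$ and $K_1(z_j)=\{0\}$. So $P_2(z_j)$ is a Jordan $^*$-homomorphism on $K$. The skew-symmetric matrices $k_j=P_2(z_j)k$ satisfy $k_j^2\to-1$. This is impossible, since they have odd order and are therefore singular.
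\end{example}

We next fix the ambient triple and ask when the Edwards--R\"uttimann theorem holds in it with no further hypothesis.

\begin{theorem}\label{ambient}
For a real JB$^*$-triple $E$ the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item Every Hahn--Banach smooth cubic subspace of $E$ is an inner ideal.
\item Every Hahn--Banach smooth closed subtriple of $E$ is an inner ideal.
\item Every quotient of $E$ is reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$ is trivial.

$(b)\Rightarrow(c)$ Let $v$ be a minimal tripotent of a quotient $G$ of $E$. The preimage of $\R v$ is a closed subtriple satisfying \eqref{Rc}, hence an inner ideal. So $\R v$ is an inner ideal of $G$, that is, $G_2(v)=\R v$.

$(c)\Rightarrow(a)$ Suppose $I$ is a counterexample, and take $F\in\Lambda$ in Theorem~\ref{main}. As $I_F$ is not an inner ideal, it contains a minimal tripotent $v$ of $F$ with $F_2(v)\ne\R v$. Since $F_2(v)\subseteq H_F\subseteq\pi_F(E)$, the quotient $\pi_F(E)$ is not reduced.
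\end{proof}

Condition $(c)$ holds, for instance, in every JB-algebra and in every simple real JB$^*$-triple without minimal tripotents. A complex C$^*$-algebra, regarded as a real JB$^*$-triple, satisfies $(c)$ exactly when no quotient $G$ has a non-zero projection $p$ with $pGp=\C p$. These are the nowhere scattered C$^*$-algebras of Thiel and Vilalta \cite{TV}.

\section{Weak$^*$-closed subtriples of arbitrary real JBW$^*$-triples}\label{s6}

In the weak$^*$ setting the rank-one part splits off as a direct summand. Call a tripotent $e$ in a real JBW$^*$-triple $W$ \emph{centrally minimal} if every tripotent $u\le e$ equals $Pe$ for some central projection $P$ of $W$. In a complex von Neumann algebra this means that $e^*e$ is an abelian projection.

\begin{theorem}\label{wstar}
Let $V$ be a weak$^*$-closed cubic subspace of a real JBW$^*$-triple $W$. The following statements are equivalent:
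\begin{enumerate}[$(a)$]
\item $V$ is weak$^*$-Hahn--Banach smooth.
\item $V$ is invariant under all central projections of $W$, and for one of them, $P$, the space $P(V)$ is an inner ideal and every tripotent in $(Id-P)(V)$ is centrally minimal.
\end{enumerate}
\end{theorem}

\begin{proof}
$(b)\Rightarrow(a)$ For $e\in\U(V)$ we have $W^1(e)=W^1(Pe)\oplus W^1(e-Pe)$. The first summand lies in $P(V)$. The second is the closed span of the tripotents below $e-Pe$. These are images of $e-Pe$ under central projections, so they lie in $V$. Now apply Lemma~\ref{her}.\smallskip

$(a)\Rightarrow(b)$ The space $V$ is hereditary, and invariance follows as in \eqref{central}. By Theorem~\ref{poly}, we can apply Theorem~\ref{main} with $I=V$ and $E=W$. With the canonical choice, put
$$J=\{x\in K:\pi_F(x)=0\text{ for all }F\in\Lambda\}\subseteq V.$$
This is an ideal of $K$ and an inner ideal of $W$. Let bars denote weak$^*$-closures in $W$. By (P3), $\overline K=\overline J\oplus G$ for a weak$^*$-closed ideal $G$ of $\overline K$. Hence $V=\overline J\oplus(V\cap G)$.

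Choose complete tripotents $p$ of $\overline J$ and $q$ of $G$. Since $\overline K$ is an inner ideal, it contains $W_{p,q}$, and so $W_{p,q}\subseteq\overline J\cap G=\{0\}$. Lemma~\ref{split} provides a central projection $P$ with $Pp=p$ and $Pq=0$. By completeness, $\overline J\subseteq P(W)$ and $G\subseteq\ker P$. Thus $P(V)=\overline J$ is an inner ideal.

Let $e\in\U(V\cap G)$ and $u\le e$. Then $u,e-u\in V$, and $W_{u,e-u}\subseteq V$ by Lemma~\ref{off}. For $F\in\Lambda$ the triple $\pi_F(K)$ has rank one, so $\pi_F$ annihilates $u$ or $e-u$, and hence annihilates $W_{u,e-u}$. Therefore $W_{u,e-u}\subseteq J\cap\ker P=\{0\}$. By Lemma~\ref{split}, $u$ is the image of $e$ under a central projection.
\end{proof}

\begin{corollary}
All weak$^*$-Hahn--Banach smooth weak$^*$-closed subtriples of a real JBW$^*$-triple $W$ are inner ideals if, and only if, $W^{-1}(e)=\{0\}$ for every centrally minimal tripotent $e\in W$.
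\end{corollary}

\begin{proof}
Assume the condition, and let $V$ be such a subtriple. By Theorem~\ref{wstar}, $W_2(e)=W_2(Pe)\oplus W^1(e-Pe)\subseteq V$ for all $e\in\U(V)$. By density of the algebraic elements, $V$ is an inner ideal.

Conversely, let $e$ be centrally minimal and put $V=W^1(e)$. A tripotent of $V$ has the form $p-q$ with $p,q\le e$ orthogonal. A central projection which sends $e$ to $p$ annihilates $q$, so $W_{p,q}=\{0\}$. Hence $W^1(p-q)=W^1(p)\oplus W^1(q)\subseteq V$, and the subtriple $V$ is hereditary. If it is an inner ideal, then $W_2(e)=W^1(e)$.
\end{proof}

The corollary covers the reduced atomic triples of \cite[Theorem 3.2]{LPSZ}. It also shows, for example, that in a complex von Neumann algebra with no type I summand, every weak$^*$-Hahn--Banach smooth weak$^*$-closed real subtriple is an inner ideal.

\begin{thebibliography}{99}

\bibitem{BT} T.J. Barton, R.M. Timoney, Weak$^*$-continuity of Jordan triple products and its applications, \emph{Math. Scand.} \textbf{59} (1986), 177--191.

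\bibitem{BNPS} D.P. Blecher, M. Neal, A.M. Peralta, S. Su, $M$-ideals, yet again: the case of real JB$^*$-triples, \emph{Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.} (2025).

\bibitem{dB} L. de Branges, The Stone--Weierstrass theorem, \emph{Proc. Amer. Math. Soc.} \textbf{10} (1959), 822--824.

\bibitem{ER} C.M. Edwards, G.T. R\"uttimann, A characterization of inner ideals in JB$^*$-triples, \emph{Proc. Amer. Math. Soc.} \textbf{116} (1992), 1049--1057.

\bibitem{FMP} F.J. Fern\'andez-Polo, J. Mart\'inez, A.M. Peralta, Surjective isometries between real JB$^*$-triples, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{137} (2004), 709--723.

\bibitem{FMoP} F.J. Fern\'andez-Polo, A. Molino, A.M. Peralta, Local triple derivations on real C$^*$-algebras and JB$^*$-triples, arXiv:1309.0367.

\bibitem{HOS} H. Hanche-Olsen, E. St{\o}rmer, \emph{Jordan Operator Algebras}, Pitman, 1984.

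\bibitem{Horn} G. Horn, Characterization of the predual and ideal structure of a JBW$^*$-triple, \emph{Math. Scand.} \textbf{61} (1987), 117--133.

\bibitem{IKR} J.M. Isidro, W. Kaup, A. Rodr\'iguez-Palacios, On real forms of JB$^*$-triples, \emph{Manuscripta Math.} \textbf{86} (1995), 311--335.

\bibitem{Kaup} W. Kaup, On real Cartan factors, \emph{Manuscripta Math.} \textbf{92} (1997), 191--222.

\bibitem{LPSZ} L. Li, A.M. Peralta, S. Su, J. Zhang, Uniqueness of Hahn--Banach extensions and inner ideals in real C$^*$-algebras and real JB$^*$-triples, arXiv preprint, September 2025.

\bibitem{MP} J. Mart\'inez, A.M. Peralta, Separate weak$^*$-continuity of the triple product in dual real JB$^*$-triples, \emph{Math. Z.} \textbf{234} (2000), 635--646.

\bibitem{McC} K. McCrimmon, Peirce ideals in Jordan triple systems, \emph{Pacific J. Math.} \textbf{83} (1979), 415--439.

\bibitem{PS} A.M. Peralta, L.L. Stach\'o, Atomic decomposition of real JBW$^*$-triples, \emph{Q. J. Math.} \textbf{52} (2001), 79--87.

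\bibitem{TV} H. Thiel, E. Vilalta, Nowhere scattered C$^*$-algebras, arXiv:2112.09877.

\end{thebibliography}

\end{document}
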